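\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newcommand{\n}{\mathcal{N}}
\newcommand{\f}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\dl}{\mathrm{dl}}
\newcommand{\Alt}{\mathrm{Alt}}

\begin{document}

\title{Insufficiency of Matrix Groups for Entropy Vectors and Network Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finite groups generate the whole entropy region, while abelian groups do not. The groups $PGL(2,p)$, and later $GL(d,q)$, were proposed as a source of better network codes because they violate the Ingleton inequality. We show that they also fall short. We give an explicit family of linear inequalities with a parameter $\kappa$, which entropy violates for every value of $\kappa$. Every finite group $G$ satisfies them with $\kappa$ proportional to the largest derived length of a solvable subgroup. In particular $\kappa=O(\log\log|G|)$ suffices, and the symmetric groups show that this is optimal. One absolute constant works for all $GL(d,q)$ and all simple groups of Lie type. It follows that a class of finite simple groups generates the entropy region in every dimension if and only if it contains infinitely many alternating groups. We also construct a single network whose capacity cannot be approached by group codes over any of the groups $GL(d,q)$, $PGL(d,q)$ or their direct products.
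\end{abstract}

\section{Introduction}

Let $\n$ be a set of $n$ indices, and let $X_i$, $i\in\n$, be random variables with finite alphabets. Their entropy vector lists the numbers $h(\alpha)=H(X_i:i\in\alpha)$ for $\emptyset\ne\alpha\subseteq\n$. The closure $\overline{\Gamma_n^*}$ of the set of entropy vectors is a convex cone. It determines all linear information inequalities and is closely tied to the capacity regions of networks \cite{CG}. No description of it is known for $n\ge4$, so one would like a manageable family of examples that fills it out.

\subsection{Groups and Entropy}

Subgroups $G_i$ of a finite group $G$ define the \emph{group-characterizable vector}
\[
g(\alpha)=\log[G:G_\alpha],\qquad G_\alpha=\bigcap_{i\in\alpha}G_i .
\]
It is the entropy vector of the cosets $X_i=\Lambda G_i$, where $\Lambda$ is uniform on $G$. Call a class of finite groups \emph{universal} if, for every $n$, the vectors obtained with $G$ in the class generate $\overline{\Gamma_n^*}$ as a closed convex cone. Chan and Yeung \cite{CY} proved that the symmetric groups are universal. The groups in their construction are enormous.

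A \emph{group network code} over $G$ is a network code whose source and edge symbols are coset variables of this kind \cite{CG,MTH}. Linear codes are a special case.

\subsection{The Ingleton Inequality and Restricted Classes of Groups}

Abelian groups are not universal, because they satisfy the Ingleton inequality \cite{Chan}. Linear codes do not achieve capacity on all networks \cite{DFZ05}. Mao and Hassibi \cite{MH} found that $PGL(2,p)$ violates Ingleton for primes $p\ge5$, and suggested building codes from it. Mao, Thill and Hassibi \cite{MTH} extended the violations and the suggestion to $PGL(d,q)$ and $GL(d,q)$. Boston and Nan \cite{BN} found violations in solvable groups.

On the negative side, Ingleton holds for systems of normal subgroups \cite{LC} and for certain nilpotent groups \cite{Paa}. Khazaei \cite{Kha} recently separated the cone of abelian groups from the cone of normal subgroups. All these restricted classes satisfy Ingleton, so the results leave open how far the violating families can go.

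\subsection{Discussion}

Three questions arise from this work.
\begin{enumerate}
\item Do the Ingleton-violating matrix groups generate the entropy region?
\item Are the huge permutation groups of \cite{CY} really needed?
\item Can codes over matrix groups approach the capacity of every network?
\end{enumerate}

We answer them with one family of inequalities. For each $r\ge4$, Section~\ref{sec:ineq} defines an index set containing a distinguished index $s$, and a nonnegative combination $c(h)$ of conditional entropies. The inequality is
\begin{equation}\label{eq:main}
h(s)\le\kappa\,c(h).
\end{equation}
Let $\kappa(G)$ be the least $\kappa\ge0$ for which (\ref{eq:main}) holds for every $r$ and every choice of subgroups of $G$. Let $\ell(G)$ be the largest derived length of a solvable subgroup of $G$.

\begin{theorem}\label{th:kappa}
There is an absolute constant $C$ with the following properties.
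\begin{itemize}
\item[(a)] Every finite group satisfies $\kappa(G)\le C\,\ell(G)$.
\item[(b)] If $G$ is a direct product of groups $GL(d,q)$, groups $PGL(d,q)$ and non-alternating finite simple groups, with arbitrary $d$ and $q$, then $\kappa(G)\le C$. For $GL(2,q)$ and $PGL(2,q)$ we have $\kappa\le188$.
\item[(c)] The symmetric groups satisfy $\kappa(S_{2^r})\ge(r-2)/3$.
\item[(d)] The maximum of $\kappa$ over groups of order at most $N$ is $\Theta(\log\log N)$. Its supremum over finite groups of $d\times d$ matrices, over arbitrary fields, is $\Theta(\log d)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:univ}
A class of finite simple groups is universal if and only if it contains infinitely many alternating groups. None of the following classes is universal:
\begin{itemize}
\item the groups in Theorem~\ref{th:kappa}(b);
\item the solvable groups of derived length at most a fixed bound;
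\item the quotients of subgroups of direct products of finite $d\times d$ matrix groups, for fixed $d$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:net}
For each $r\ge4$ there is an acyclic network with zero-error capacity $1$ on which every group code over a group with $\kappa(G)\le r/4$ has rate at most $1-1/(r^2+r+2)$.
\end{theorem}

So the answers to the first and third questions are negative. For the second, a group code that comes close to capacity on the $r$-th network needs a group whose order is doubly exponential in $r$.

The proof has two parts. Section~\ref{sec:ineq} shows, for an arbitrary finite group, that $c(g)$ bounds every abelian section of the action on $G/G_s$. Section~\ref{sec:cond} shows that large abelian sections exist. Only the second part uses the classification of finite simple groups, and the bounds for $GL(d,q)$ and for solvable groups do not need it.

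\section{Notation}

All groups are finite and all logarithms are to base $2$.

\medskip
\begin{tabular}{lcl}
$h(\alpha|\beta)$ &:& the conditional entropy $h(\alpha\cup\beta)-h(\beta)$.\\
$h(\alpha;\beta)$ &:& the mutual information $h(\alpha)-h(\alpha|\beta)$.\\
$H'$, $H^{(j)}$, $\dl(H)$ &:& the derived subgroup, derived series and derived length of $H$.\\
$H_1\cdots H_k$ &:& the set of products $x_1\cdots x_k$ with $x_i\in H_i$.\\
$S_T$, $\Alt_T$ &:& the symmetric and alternating groups of degree $T$.\\
$H\omega$, $H_\omega$ &:& the orbit and the stabilizer of a point $\omega$.\\
$\Omega/B$ &:& the set of orbits on $\Omega$ of a normal subgroup $B$.\\
\end{tabular}
\medskip

For a $G$-set $\Omega$, we measure its largest abelian section by
\[
a(\Omega)=\max_{H\le G,\ \omega\in\Omega}\log\frac{|H\omega|}{|H'\omega|}
=\max_{H\le G,\ \omega\in\Omega}\log[H:H'H_\omega].
\]
The second expression shows that $a(\Omega/B)\le a(\Omega)$.

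\emph{Restricting} to $H\le G$ means replacing $G$ by $H$ and each $G_i$ by $H\cap G_i$. This never increases an entropy or a conditional entropy, since $[H\cap G_\beta:H\cap G_{\alpha\cup\beta}]\le[G_\beta:G_{\alpha\cup\beta}]$.

\section{The Inequality and Abelian Sections}\label{sec:ineq}

Fix $r\ge4$. For $p\in\{2,3\}$ let $P_p$ be the set of one-dimensional subspaces of $\f_p^r$. A nonzero vector will stand for the subspace it spans. The index set is the disjoint union $\n=\{s\}\cup P_2\cup P_3$. With $(v_1,\dots,v_r)$ a uniformly random ordered basis of $\f_p^r$, put
\[
c_p(h)=\E\big[\,h(v_1)+r\,h(v_1+v_2\,|\,v_1,v_2)+h(s\,|\,v_1,\dots,v_r)\,\big],
\qquad c=c_2+c_3 .
\]
This is a linear functional of $h$. The last two terms vanish when the variables obey the linear dependencies of $\f_p^r$ and each basis determines $X_s$. In that case (\ref{eq:main}) says that $X_s$ carries at most $2\kappa$ times the entropy of the largest $X_v$, however large $r$ is. The idea of playing two characteristics against each other is due to Dougherty, Freiling and Zeger \cite{DFZ05}.

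\begin{theorem}\label{th:sec}
Let $g$ be the vector of any finite group $G$ with subgroups $G_i$, $i\in\n$. Then
\[
a(G/G_s)\le47\,c(g).
\]
\end{theorem}

We start with a characteristic-dependent rank inequality of the kind found in \cite{BKL,DFZ15}. We need it for abelian groups, so we include the proof.

\begin{lemma}\label{lem:ab}
Let $p$ be a prime and $m=p+1$. Let $h$ be the vector of an abelian group of order prime to $p$, with subgroups indexed by $e_1,\dots,e_m,y_1,\dots,y_m,z$. Put $\tau=\sum_ih(e_i)-h(e_1,\dots,e_m)$. Then
\[
h(z|y_1,\dots,y_m)\le h(z|e_1,\dots,e_m)+\sum_{l=1}^m\big[h(z|y_l,e_l)+h(y_l|e_i:i\ne l)\big]+m\tau .
\]
\end{lemma}

\begin{IEEEproof}
Let $D$ be the character group, written additively, and let $U_v\le D$ be the annihilator of the subgroup indexed by $v$. Then $h(\alpha)=\log|\sum_{v\in\alpha}U_v|$. The summation map $\sigma:\bigoplus_iU_{e_i}\to D$ has kernel of order $2^\tau$. Define
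\[
Z=\sigma^{-1}(U_z),\qquad Z_l=\{x\in Z:\sigma(x)-x_l\in U_{y_l}\},\qquad Z^*=\bigcap_lZ_l .
\]
With $V_l=\sum_{i\ne l}U_{e_i}$ we have $\sigma(Z_l)=U_z\cap((U_{y_l}\cap V_l)+U_{e_l})$. Hence
\[
\log[Z:Z_l]\le\tau+\log[U_z:\sigma(Z_l)]\le\tau+h(z|y_l,e_l)+h(y_l|e_i:i\ne l).
\]
Also $\log[U_z:\sigma(Z)]=h(z|e_1,\dots,e_m)$. So $\log[U_z:\sigma(Z^*)]$ is at most the right side of the claimed inequality.

Let $Y=\sum_lU_{y_l}$. For $x\in Z^*$ we have $p\,\sigma(x)=\sum_l(\sigma(x)-x_l)\in Y$. Multiplication by $p$ is injective on $D/Y$, so $\sigma(x)\in Y$. Therefore
\[
h(z|y_1,\dots,y_m)=\log[U_z:U_z\cap Y]\le\log[U_z:\sigma(Z^*)].
\]
\end{IEEEproof}

We want to apply this to an abelian quotient of a nonabelian group. The obstacle is that functional dependencies can fail in a quotient. The next lemma bounds the failure by a mutual information inside the kernel.

\begin{lemma}\label{lem:quot}
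Let $\pi:K\to A$ be a homomorphism onto an abelian group, with kernel $N$, and let $K_v$ be subgroups of $K$. Let $h$, $\bar h$ and $h^N$ be the vectors of $(K,K_v)$, $(A,\pi K_v)$ and $(N,N\cap K_v)$. Then
\[
\bar h(\alpha;\beta)\le h(\alpha;\beta),\qquad
\bar h(w|u,v)\le h(w|u,v)+h^N(u;v).
\]
\end{lemma}

\begin{IEEEproof}
The first inequality is data processing, since $\pi(\Lambda K_v)$ is a function of $\Lambda K_v$.

For the second, put $B=\pi K_u\cap\pi K_v$ and $N_\alpha=N\cap K_\alpha$. Using $|K_\alpha|=|N_\alpha||\pi K_\alpha|$, we get
\[
|K_uK_v|=\frac{|K_u||K_v|}{|K_{uv}|}
=\frac{|N_u||N_v|}{|N_{uv}|}\,|\pi(K_uK_v)|\,[B:\pi K_{uv}].
\]
The left side is at most $|N||\pi(K_uK_v)|$. Thus $\log[B:\pi K_{uv}]\le h^N(u;v)$. Finally, $B\cap\pi K_w$ contains $\pi K_{uvw}$, whose index in $\pi K_{uv}$ is at most $[K_{uv}:K_{uvw}]$.
\end{IEEEproof}

We now condition on the members of a random basis, one at a time. The mutual informations then telescope, as in the pinning arguments of \cite{Mon,RT}.

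\begin{lemma}\label{lem:pin}
Let $p\in\{2,3\}$ and $H\le G$. Let $\pi$ be a homomorphism of $H$ onto an abelian group $A$ of order prime to $p$, trivial on $H\cap G_s$. Then $\log|A|\le47\,c_p(g)$.
\end{lemma}

\begin{IEEEproof}
Restriction does not increase $c_p$, so assume $H=G$. Write
\[
M=\E g(v_1),\qquad \epsilon=\E g(v_1+v_2|v_1,v_2),\qquad \delta=\E g(s|v_1,\dots,v_r).
\]
Put $K_0=G$ and $K_k=G_{v_1}\cap\dots\cap G_{v_k}$. Let $N_k=K_k\cap\ker\pi$ and $A_k=\pi K_k$. For $0\le k<r$ define
\[
u_k=\E\log[K_k:K_{k+1}],\qquad u'_k=\E\log[N_k:N_{k+1}],\qquad b_k=\E\log[A_k:A_{k+1}].
\]
All three lie in $[0,M]$. As $\pi$ is trivial on $G_s$, we have $|A_r|\le[K_r:K_r\cap G_s]$. So
\begin{equation}\label{eq:chain}
\log|A|\le\sum_{k=0}^{r-1}b_k+\delta .
\end{equation}

Let $m=p+1\le4$ and fix $k\le r-m$. Put $e_i=v_{k+i}$ for $1\le i\le m$. Apply Lemma~\ref{lem:quot} to $K_k\to A_k$ with the subgroups $K_k\cap G_v$, and keep the notation $h,\bar h,h^N$.

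Suppose $x_1,\dots,x_j$ are linearly independent combinations of the $e_i$ with fixed coefficients. Then $(v_1,\dots,v_k,x_1,\dots,x_j)$ has the same distribution as $(v_1,\dots,v_{k+j})$. It follows that
\begin{equation}\label{eq:e1}
\E\bar h(x_1)=b_k,\qquad \E\bar h(x_j;x_1,\dots,x_{j-1})\le u_k-u_{k+j-1}.
\end{equation}
In the same way $\E h^N(x_1;x_2)=u'_k-u'_{k+1}$, and by restriction $\E h(x_1+x_2|x_1,x_2)\le\epsilon$. So Lemma~\ref{lem:quot} gives $\E\bar h(x_1+x_2|x_1,x_2)\le\eta_k$, where
\[
\eta_k=\epsilon+u'_k-u'_{k+1}.
\]
Applying this to successive partial sums, we obtain
\begin{equation}\label{eq:e2}
\E\bar h(x_1+\dots+x_j\,|\,x_1,\dots,x_j)\le(j-1)\eta_k .
\end{equation}

Take $z=e_1+\dots+e_m$ and $y_l=z-e_l$. Then $\sum_ly_l=pz=0$, so $y_m$ and $y_1+\dots+y_{m-1}$ are the same index. The vectors $y_1,\dots,y_{m-1},z$ span all the $e_i$, so they are independent. The basic inequalities give
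\[
\bar h(z)\le\bar h(z;y_1,\dots,y_{m-1})+\bar h(y_m|y_1,\dots,y_{m-1})+\bar h(z|y_1,\dots,y_m).
\]
Bound the last term by Lemma~\ref{lem:ab}, noting that $\tau=\sum_{i=2}^m\bar h(e_i;e_1,\dots,e_{i-1})$. Now take expectations and use (\ref{eq:e1}) and (\ref{eq:e2}). The coefficient of $\eta_k$ is $(m-2)+(m-1)+m(m-1)$, so
\[
b_k\le(u_k-u_{k+m-1})+m\sum_{i=1}^{m-1}(u_k-u_{k+i})+(m^2+m-3)\,\eta_k .
\]

Sum over $0\le k\le r-m$. By telescoping, $\sum_k(u_k-u_{k+i})\le iM$ and $\sum_k\eta_k\le M+r\epsilon$. Since $m\le4$, these $b_k$ add up to at most $3M+24M+17(M+r\epsilon)$. The remaining $m-1$ terms contribute at most $3M$. Hence (\ref{eq:chain}) gives
\[
\log|A|\le47M+17r\epsilon+\delta\le47\,c_p(g).
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:sec}]
In the definition of $a(G/G_s)$ we may conjugate $H$ so that $\omega$ is the coset $G_s$. The abelian group $H/H'(H\cap G_s)$ is the product of a group of odd order and a $2$-group. Apply Lemma~\ref{lem:pin} to the first factor with $p=2$, and to the second with $p=3$.
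\end{IEEEproof}

\section{Some Negative Conditions}\label{sec:cond}

We now give three conditions, each of which prevents a group from violating (\ref{eq:main}). Throughout, $\Omega$ is a transitive $G$-set. By Theorem~\ref{th:sec}, a bound $\log|\Omega|\le w\,a(\Omega)$ for all such $\Omega$ implies $\kappa(G)\le47w$.

For $H\le G$ let $\rho(H)$ be the logarithm of the size of its largest orbit. Counting orbits in stages gives
\begin{align}
\rho(H)&\le\rho(H_1)+\dots+\rho(H_k)&&\text{if }H=H_1\cdots H_k,\label{eq:prod}\\
\rho(H)&\le\dl(H)\,a(\Omega)&&\text{if $H$ is solvable}.\label{eq:solv}
\end{align}

\begin{condition}\label{c:prod}
$G=H_1\cdots H_k$, where each $H_i$ is solvable of derived length at most $e$. Then $\kappa(G)\le47ke$.
\end{condition}

\begin{IEEEproof}
Combine (\ref{eq:prod}) and (\ref{eq:solv}).
\end{IEEEproof}

\begin{remark}\label{r:gl2}
This condition passes to quotients and direct products with the same $k$ and $e$. In $GL(2,q)$ let $U^+$ and $U^-$ be the upper and lower unitriangular groups, and $D$ the diagonal group. The set $U^+U^-$ carries the point $\infty$ to every point of the projective line, and the stabilizer of $\infty$ is $U^+D$. So $GL(2,q)=U^+U^-U^+D$. This gives $\kappa\le188$ for $GL(2,q)$ and $PGL(2,q)$.
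\end{remark}

\begin{condition}\label{c:lie}
$G$ is a direct product of groups $GL(d,q)$, groups $PGL(d,q)$ and non-alternating simple groups. Then $\kappa(G)$ is bounded by an absolute constant.
\end{condition}

\begin{IEEEproof}
We verify Condition~\ref{c:prod} for each factor, with absolute $k$ and $e$. The factorizations involved are known.

Consider $SL(2j,q)$ with $j\ge3$. Let $U^\pm$ be the abelian groups of block matrices
\[
u^+(X)=\begin{bmatrix}I&X\\0&I\end{bmatrix},\qquad u^-(X)=\begin{bmatrix}I&0\\X&I\end{bmatrix}.
\]
Left multiplication by a suitable element of $U^+$ makes the upper left block of a given element invertible. One element of $U^-$ and one of $U^+$ then make it block diagonal. With $w(X)=u^+(X)u^-(-X^{-1})u^+(X)$ we have
\[
\Delta(X):=\mathrm{diag}(X,X^{-1})=w(X)w(-I).
\]
This reduces us to $\mathrm{diag}(Y,I)$ with $\det Y=1$. Every element of $SL(j,q)$, $j\ge3$, is a commutator $XZX^{-1}Z^{-1}$ in $GL(j,q)$ \cite{Tho}, and then $\mathrm{diag}(Y,I)=\Delta(X)\Delta(Z)\Delta((ZX)^{-1})$. Thus $SL(2j,q)$ is a product of boundedly many copies of $U^\pm$.

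The group $SL(2j+1,q)$ is a product of five conjugates of $SL(2j,q)$ \cite[Lemma 2]{Nik}. For $d\le5$, Gaussian elimination writes $SL(d,q)$ as a product of boundedly many groups of elementary matrices. Adding the diagonal group gives $GL(d,q)$, and hence $PGL(d,q)$.

Every classical simple group of large rank is a product of at most $200$ conjugates of a central quotient of some $SL(d,q)$ \cite[Theorem 1]{Nik}. Every simple group of Lie type is a product of $25$ Sylow subgroups for its defining characteristic \cite[Theorem D]{LP}. In bounded rank these have bounded derived length. Groups of prime order are abelian, and only finitely many other non-alternating simple groups remain.
\end{IEEEproof}

\begin{remark}
Although $GL(d,q)$ contains $S_d$, there is no conflict with \cite{CY}. Moving a family of subgroups from $S_d$ into $GL(d,q)$ adds $\log[GL(d,q):S_d]$ to every entry of its vector.
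\end{remark}

The third condition applies to every finite group.

\begin{condition}\label{c:ell}
Every solvable subgroup of $G$ has derived length at most $\ell$. Then $\log|\Omega|\le C_1\ell\,a(\Omega)$ for an absolute constant $C_1$, and so $\kappa(G)\le47C_1\ell$.
\end{condition}

This may be compared with Sabatini's theorem \cite{Sab} that every finite group has an abelian section of order $|G|^{\Omega(1/\log\log|G|)}$, which concerns the regular action. We need two lemmas. The first rests on the rearrangeable networks of Bene\v{s} \cite{Ben}; see also \cite{Abe}.

\begin{lemma}\label{lem:alt}
For $T\ge7$, the group $\Alt_T$ is a product of $6\lceil\log T\rceil$ conjugates of one abelian subgroup.
\end{lemma}

\begin{IEEEproof}
Split $t$ points into halves of sizes $\lceil t/2\rceil$ and $\lfloor t/2\rfloor$. Let $E$ be generated by the transpositions in a maximum matching between the halves. For $\sigma\in S_t$, the union of this matching and its preimage under $\sigma$ is bipartite. Take a proper two-coloring. One element of $E$ sends the color classes to the two halves, and another does the same for their images under $\sigma$. Hence
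\[
S_t=E\,(S_{\lceil t/2\rceil}\times S_{\lfloor t/2\rfloor})\,E .
\]
By induction, $S_t$ is a product of at most $2\lceil\log t\rceil$ subgroups generated by disjoint transpositions. Each lies in a conjugate of $E$.

Let $H$ and $\tilde H$ be the stabilizers in $\Alt_T$ of the sets $\{1,2\}$ and $\{3,4\}$. They are conjugate copies of $S_{T-2}$. The group $\tilde H$ carries $\{1,2\}$ into each of the three $H$-orbits on pairs, so $\Alt_T=H\tilde HH$.
\end{IEEEproof}

Given a chief series $G=D_0>D_1>\dots>D_f=1$, define the \emph{weight} of the factor $D_{j-1}/D_j$ to be $\rho_j=\rho(D_{j-1})-\rho(D_j)$. The weights add up to $\log|\Omega|$. The \emph{part} of a subgroup $L$ in this factor is $L_j=(L\cap D_{j-1})D_j/D_j$.

\begin{lemma}\label{lem:collect}
Suppose that, for each $j$ in a set $J$, the group $D_{j-1}/D_j$ is a product of $w_j$ subgroups conjugate in it to $L_j$. Then $\rho(L)\ge\sum_{j\in J}\rho_j/w_j$.
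\end{lemma}

\begin{IEEEproof}
We choose nested orbits $\omega_j\in\Omega/D_j$, starting with $\omega_0=\Omega$. The $D_j$-orbits inside $\omega_{j-1}$ form one orbit of $D_{j-1}/D_j$, of size $2^{\rho_j}$. For $j\in J$, apply (\ref{eq:prod}) to this action and choose $\omega_j$ with $\log|L_j\omega_j|\ge\rho_j/w_j$. For other $j$ choose arbitrarily. The last orbit is a single point $\omega$, and
\[
|(L\cap D_{j-1})\omega|\ge|L_j\omega_j|\;|(L\cap D_j)\omega| .
\]
Multiply these inequalities.
\end{IEEEproof}

\begin{IEEEproof}[Proof for Condition~\ref{c:ell}]
Call a chief factor \emph{large} if it is a power of $\Alt_T$ with $T\ge7$.

\emph{Step 1: the factors that are not large.} Take any chief series. For each such factor there is a prime $q_j$ for which it is a product of at most $C_0$ Sylow $q_j$-subgroups, with $C_0$ absolute. This is trivial for abelian factors, and for Lie type it is \cite[Theorem D]{LP}. Finitely many simple groups remain, and each is generated by its Sylow subgroups for any prime dividing its order. For the large factors put $q_j=2$.

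We claim that some solvable $L\le G$ has each $L_j$ containing a Sylow $q_j$-subgroup of its factor. By induction on $f$, there is such a subgroup $\bar L$ of $G/D_{f-1}$. Let $Q$ be a Sylow $q_f$-subgroup of $D_{f-1}$. By the Frattini argument, $N_G(Q)$ maps onto $G/D_{f-1}$. Choose $X\le N_G(Q)$ minimal subject to having image $\bar L$. Then $X\cap D_{f-1}$ lies in the Frattini subgroup of $X$, which is nilpotent. So $X$ is solvable, and $L=XQ$ proves the claim.

By Lemma~\ref{lem:collect} and (\ref{eq:solv}), the factors that are not large have total weight at most $C_0\ell\,a(\Omega)$.

\emph{Step 2: an interval for each large factor.} Let $F_1,\dots,F_b$ be the large factors, where $F_i$ is a power of $\Alt_{T_i}$. Up to $G$-isomorphism they do not depend on the chief series. Their centralizers $Z_i=C_G(F_i)$ are distinct, and $F_i$ is identified with the unique minimal normal subgroup of $G/Z_i$. Since $F_i$ is perfect, normal subgroups $X,Y$ of $G$ satisfy
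\begin{equation}\label{eq:meet}
X\not\le Z_i\ \text{ and }\ Y\not\le Z_i\quad\Longrightarrow\quad X\cap Y\not\le Z_i .
\end{equation}
Indeed, the image of $[X,Y]$ in $G/Z_i$ then contains $F_i$.

Let $R_i\ge Z_i$ be the kernel of the action of $G$ on the set of simple direct factors of $F_i$. Fix a Sylow $2$-subgroup $P$ of $G$ and put
\[
x_i=\dl(PR_i/R_i),\qquad y_i=\dl(PZ_i/Z_i),\qquad w_i=6\lceil\log T_i\rceil .
\]
Then $0\le x_i\le y_i\le\ell$. We prove two facts:
\begin{align}
&y_i-x_i\ge w_i/24,\label{eq:len}\\
&Z_j\le Z_i\ \text{ and }\ j\ne i\quad\Longrightarrow\quad y_i\le x_j.\label{eq:sep}
\end{align}

For (\ref{eq:len}), let $\bar P=PZ_i/Z_i$. The group $\bar P\cap F_i$ is a direct product of Sylow $2$-subgroups $Q_1,Q_2,\dots$ of the simple factors, and $\bar P$ permutes them. Since $\Alt_{T_i}$ contains a copy of $S_{T_i-2}$, each of these contains the $e$-fold iterated wreath product of the group of order $2$, where $e=\lfloor\log(T_i-2)\rfloor\ge2$. So each has derived length at least $e$.

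If $x_i=0$, then $y_i\ge e$. Otherwise some $\gamma\in\bar P^{(x_i-1)}$ moves a factor, say $Q_1$. The commutators $[x,\gamma]$ with $x\in Q_1$ show that $\bar P^{(x_i-1)}\cap F_i$ projects onto $Q_1$. Hence $y_i\ge x_i-1+e$. In both cases $y_i-x_i\ge e-1$, while $w_i\le6(e+2)\le24(e-1)$.

For (\ref{eq:sep}), the nontrivial normal subgroup $Z_i/Z_j$ of $G/Z_j$ contains $F_j$. So $R_jZ_i/Z_i$ is a quotient of a subgroup of a power of $\mathrm{Out}(\Alt_{T_j})$, and is abelian. But $G/Z_i$ has no nontrivial abelian normal subgroup. Thus $R_j\le Z_i$, which gives $y_i\le x_j$.

\emph{Step 3: the weight of the large factors.} Number them so that $x_1\le\dots\le x_b$. Put $B_0=G$ and $B_i=Z_1\cap\dots\cap Z_i$. For $j<i$ we have $x_j<y_i$, so $Z_j\not\le Z_i$ by (\ref{eq:sep}). By (\ref{eq:meet}), $B_{i-1}/B_i$ embeds as a nontrivial normal subgroup of $G/Z_i$. It therefore contains exactly one minimal normal subgroup of $G/B_i$, a copy of $F_i$.

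Refine $B_0>\dots>B_b\ge1$ to a chief series. Its large factors are precisely these copies, with $F_i$ immediately above $B_i$. Let $\lambda_i$ be the weight of $F_i$.

Fix an integer $t$ with $0\le t<\ell$, and let $I_t=\{i:x_i\le t<y_i\}$. We claim that
\begin{equation}\label{eq:slice}
\sum_{i\in I_t}\lambda_i/w_i\le a(\Omega).
\end{equation}
Assume $I_t\ne\emptyset$, and let $k$ be the last index with $x_k\le t$. For $i\in I_t$, (\ref{eq:sep}) and (\ref{eq:meet}) show that $\bigcap_{j\le k,\,j\ne i}Z_j$ is not contained in $Z_i$. Its intersection with $Z_i$ is $B_k$. So modulo $B_k$ it contains a minimal normal subgroup $E_i/B_k$ of $G/B_k$ that is $G$-isomorphic to $F_i$. Since $E_i\le B_{i-1}$ and $E_i\cap B_i=B_k$, this subgroup maps isomorphically onto the factor $F_i$ of our series.

The groups $E_i/B_k$ are distinct minimal normal subgroups, so they commute with one another. By Lemma~\ref{lem:alt}, each is a product of $w_i$ conjugates of an abelian subgroup. Together these abelian subgroups generate an abelian subgroup of $G/B_k$. Apply Lemma~\ref{lem:collect} and (\ref{eq:solv}) to it, acting on $\Omega/B_k$. As $a(\Omega/B_k)\le a(\Omega)$, this proves (\ref{eq:slice}).

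Sum (\ref{eq:slice}) over $t$. The index $i$ occurs $y_i-x_i$ times, so (\ref{eq:len}) gives $\sum_i\lambda_i\le24\ell\,a(\Omega)$. Step 1 applies to the same chief series, and we may take $C_1=C_0+24$.
\end{IEEEproof}

Conditions \ref{c:lie} and \ref{c:ell}, with Remark~\ref{r:gl2}, prove parts (a) and (b) of Theorem~\ref{th:kappa}.

\begin{remark}\label{r:ell}
A solvable group of composition length $k\ge1$ has derived length at most $3\log k+9$ \cite{Gla}. So $\ell(G)=O(\log\log|G|)$. A solvable group of $d\times d$ matrices over any field has derived length $O(\log d)$ \cite{New}. A bound on $\ell$ is clearly inherited by subgroups and direct products. It is also inherited by quotients, because solvable subgroups lift as in Step 1.
\end{remark}

\section{Explicit Violation Construction with $S_{2^r}$}

Let $T=2^r$, and let $G$ be the group of all permutations of $\{0,1\}^r$. Put $G_s=1$. For $v\in P_p$, let $G_v$ consist of the permutations that preserve the function
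\[
x\longmapsto v\cdot x \pmod p .
\]
Multiplying $v$ by a nonzero scalar does not change $G_v$. A permutation that preserves two functions preserves their sum, so $G_u\cap G_v\le G_{u+v}$. The functions indexed by a basis separate the points, so their subgroups intersect trivially. Thus all the conditional terms in $c(g)$ vanish.

There are $p^T$ functions from $\{0,1\}^r$ to $\f_p$, so $g(v)\le T\log p$. Therefore
\[
c(g)\le T\log6<3T,\qquad g(s)=\log T!\ge T(r-2).
\]
This proves Theorem~\ref{th:kappa}(c). The upper bounds in (d) follow from (a) and Remark~\ref{r:ell}. The lower bounds follow from (c), since $S_T$ has order at most $T^T$ and is a group of $T\times T$ matrices.

\begin{IEEEproof}[Proof of Theorem~\ref{th:univ}]
Suppose $\kappa(G)\le\kappa$ throughout a class. The linear inequality (\ref{eq:main}) then holds on the closed convex cone that the class generates. For $r>3\kappa+2$ the entropy vector above violates it, so the class is not universal. By Theorem~\ref{th:kappa} and Remark~\ref{r:ell}, this applies to the three listed classes. It also applies to any class of simple groups with only finitely many alternating members.

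For the converse we use the construction of \cite{CY}. Let $h$ be an entropy vector. For each $T$ choose a list of $T$ joint outcomes, with empirical distribution tending to the given distribution. Let $G_i\le\Alt_T$ consist of the even permutations of the list that preserve the $i$-th coordinate. Each index $[\Alt_T:G_\alpha]$ is within a factor $2$ of the multinomial coefficient of the $\alpha$-marginal. By Stirling's formula, $g/T\to h$ along any unbounded sequence of degrees $T$.
\end{IEEEproof}

\section{A Network for Which the Group Codes Are Insufficient}

To prove Theorem~\ref{th:net} we enforce the dependencies in $c$ with auxiliary sources, in the spirit of \cite{CG}.

The network has a source $X_s$, and for each $v\in P_2\cup P_3$ an edge carrying a function $X_v$ of $X_s$. For each ordered pair $(u,v)$ of independent vectors in $\f_2^r$ or in $\f_3^r$, it has a further source $Z_{uv}$ and an edge carrying a function $W_{uv}$ of $(X_{u+v},Z_{uv})$. All sources are independent and uniform. There are three kinds of sinks.
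\begin{enumerate}
\item For each basis $\beta$ of either space, a sink receives $X_\beta$ and demands $X_s$.
\item For each pair $(u,v)$, a sink receives $X_u,X_v,W_{uv}$ and demands $Z_{uv}$.
\item For each pair $(u,v)$, fix a set $\beta'$ of $r-1$ vectors completing $u+v$ to a basis. A sink receives $X_{\beta'},W_{uv},Z_{uv}$ and demands $X_s$.
\end{enumerate}
The edges $X_v$ and $W_{uv}$ have equal capacity, and the other links only deliver copies of symbols. A code whose edges carry at most $t$ bits has \emph{rate} $R$ if $H(X_s)\ge Rrt$ and every $H(Z_{uv})\ge Rt$.

\begin{IEEEproof}[Proof of Theorem~\ref{th:net}]
The sinks of the first kind force $R\le1$. To approach $1$, let $X_s$ consist of $r$ strings $\xi_1,\dots,\xi_r$ of $k$ bits, and let each $Z_{uv}$ be one such string. View the strings as elements of $\f_2^k$. Through any injection, view them also as elements of $\f_3^{k'}$, where $k'=\lceil k/\log3\rceil$. Choose coordinates $(v^1,\dots,v^r)$ for each $v\in P_p$, and send
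\[
X_v=\sum_iv^i\xi_i,\qquad W_{uv}=X_{u+v}+Z_{uv},
\]
computed over $\f_p$. All sinks decode without error, and the rate $k/(k'\log3)$ tends to $1$.

Now take any code of rate $R$, and measure entropy in units of $t$. Fix $(u,v)$ and drop the subscripts on $W$ and $Z$. The third kind of sink gives
\[
Rr\le I(X_s;W,X_{\beta'}|Z)\le H(W|Z)+r-1 .
\]
Since $H(W|Z)=I(X_{u+v};W|Z)$, it follows that $H(X_{u+v}|W,Z)\le r(1-R)$. The second kind gives $I(W;Z|X_u,X_v)=H(Z)\ge R$, so $H(W|X_u,X_v,Z)\le1-R$. As $Z$ is independent of $X_s$,
\[
H(X_{u+v}|X_u,X_v)=H(X_{u+v}|X_u,X_v,Z)\le(r+1)(1-R).
\]
Every basis determines $X_s$. So the entropy vector of the code has $c\le2+2r(r+1)(1-R)$.

For a group code with $\kappa(G)\le r/4$, inequality (\ref{eq:main}) now gives $2R\le1+r(r+1)(1-R)$. This rearranges to $1-R\ge1/(r^2+r+2)$.
\end{IEEEproof}

\section{Conclusion}

Violating Ingleton does not make a family of groups rich enough for information theory. One linear inequality that is false for entropy holds for all $GL(d,q)$, all $PGL(d,q)$ and all non-alternating simple groups, and one network defeats the codes built from them. Over all groups of order at most $N$, the best constant in this family of inequalities is $\Theta(\log\log N)$. Our inequalities use very many variables and the resulting loss in network rate is small. We have not tried to optimize either.

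We have not decided whether the class of all solvable groups, with unbounded derived length, is universal. It would not be if $\log|\Omega|=O(a(\Omega))$ held for every transitive action of a solvable group. Theorem~\ref{th:sec} and Step 1 above would then exclude every class whose alternating composition factors have bounded degree. For the regular action, this estimate is a question of Pyber \cite{Pyb}; see \cite[Conjecture 6]{Sab}.

\end{document}
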